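\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\paragraph}[1]{\medskip\emph{#1}.\quad}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathsf M}
\newcommand{\m}{\mathsf m}
\newcommand{\T}{\mathsf T}
\newcommand{\G}{\mathsf G}
\newcommand{\p}{\mathsf p}
\newcommand{\ds}{\mathsf d}
\newcommand{\A}{\mathbf A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Heat kernel representation for non-linear heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, on nonnegative data, non-linear heat flow on a compact measured Finsler manifold is a linear integral operator up to a multiplicative constant. The constant does not depend on the time, the point or the initial measure. The kernel is the solution issuing from a Dirac mass. We determine it up to a constant factor at all pairs of points, the cut locus included, and find its exact short-time asymptotics off the cut locus. In particular, the pointwise Varadhan formula holds. The metric may be irreversible, and local versions hold on complete manifolds.
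\end{abstract}
\maketitle

\section{Introduction}

\paragraph{Aim}
Heat flow on a Finsler manifold is non-linear unless the manifold is Riemannian. There is thus no apparent reason why a solution should be recoverable from the solutions issuing from single points, and the theory has been developed without a heat kernel. The purpose of this article is to show that such a recovery is possible: up to a constant factor, every nonnegative solution is the linear superposition of the solutions issuing from points.

\paragraph{Background}
The heat kernel of a compact Riemannian manifold satisfies Varadhan's formula $t\log\p_t(x,y)\to-\ds(x,y)^2/2$ \cite{Var}. Molchanov \cite{Mol} found its precise order at the cut locus by writing it as a Laplace integral over midpoints; see also \cite{Nee,BBN,Lud}. His argument rests on the Chapman--Kolmogorov identity, hence on linearity.

For the heat flow $(\T_t)_{t\ge0}$ of a Finsler manifold, Ohta and Sturm \cite{OS09,OS14} proved regularity, integrated Gaussian upper bounds, comparison with model solutions under a Ricci bound, and Li--Yau estimates; see \cite{Oht,Xia,CF} for later work. Ohta and Suzuki \cite{OSu} proved the integral Varadhan formula, which identifies the limit of $t\log\mathsf P_t(A,B)$ for $\mathsf P_t(A,B):=\int_A\T_t\mathbf 1_B\dd\m$. They left open whether a pointwise formula can even be formulated, for lack of a heat kernel. On a Minkowski space there is an explicit Gaussian solution \cite[Example 4.3]{OS09}, from which Ohta, Rehmeier and Suzuki \cite{ORS} recently built a Brownian motion. Akagi, Ishige and Sato \cite{AIS} solved the Cauchy problem for measures on such spaces, and showed that the equation is linear on radial functions.

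For general data, Aronson's estimates \cite{Aro} place $\T_t\mu$ between two Gaussian integrals whose ratio can be as large as $e^{c/t}$. Varadhan-type formulas concern errors of size $e^{o(1/t)}$. We bring the error down to a constant.

\paragraph{Main results}
Let $(\M,F)$ be a connected $C^\infty$-Finsler manifold without boundary, of dimension $n\ge2$, with distance $\ds$ and a positive $C^\infty$-measure $\m$. The heat equation is $\partial_tu=\frac12\Delta u$. If $\M$ is compact, $\T_t$ extends continuously to finite nonnegative measures (Lemma~\ref{l:meas}), and we set
\[
\p_t(x,y):=\T_t\delta_y(x),\qquad \G_t(x,y):=t^{-n/2}\exp\Bigl(-\frac{\ds(x,y)^2}{2t}\Bigr).
\]

\begin{thm}\label{t:1}
Let $\M$ be compact. There is $C=C(\M,F,\m)$ such that
\begin{equation}\label{e:main}
\frac1C\int_\M\p_t(x,y)\,\mu(\mathrm dy)\le\T_t\mu(x)\le C\int_\M\p_t(x,y)\,\mu(\mathrm dy)
\end{equation}
for all $t>0$, $x\in\M$ and finite nonnegative measures $\mu$. Moreover, for all $t\le1$ and $x,y\in\M$,
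\begin{equation}\label{e:hinge}
\frac1C\le\p_t(x,y)\bigg/\int_\M t^{-n}\exp\Bigl(-\frac{\ds(x,z)^2+\ds(z,y)^2}{t}\Bigr)\m(\mathrm dz)\le C.
\end{equation}
\end{thm}

Thus every nonnegative solution is given, up to a constant factor, by an explicit formula in terms of $\ds$ and $\m$. In particular, $\T_t(\sum_i\mu_i)$ is comparable to $\sum_i\T_t\mu_i$ uniformly in the number of summands, and the Chapman--Kolmogorov identity holds up to a constant. For measurable $A,B$, the quantity $\mathsf P_t(A,B)$ is comparable to $\int_A\int_B\p_t\dd\m\dd\m$. It is therefore also comparable to $\mathsf P_t(B,A)$ computed for the reverse structure $\overline F(v):=F(-v)$.

Call $(x,y)$ \emph{regular} if $x$ is not in the cut locus of $y$ for $\overline F$; this includes $x=y$. For such a pair, let $\varpi_y(x)$ be the density of $\m$ at $x$ in the normal coordinates of $\overline F$ at $y$. Here the Lebesgue measure of $T_y\M$ is normalised so that the unit ball of $F$ has the volume of the Euclidean unit ball.

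\begin{thm}\label{t:2}
Let $\M$ be compact. For all $t\le1$ and $x,y\in\M$,
\begin{equation}\label{e:two}
\frac1C\,\G_t(x,y)\le\p_t(x,y)\le C\Bigl(1+\frac{\ds(x,y)^2}{t}\Bigr)^{(n-1)/2}\G_t(x,y).
\end{equation}
In particular, $t\log\p_t(x,y)\to-\frac12\ds(x,y)^2$ uniformly as $t\downarrow0$. Uniformly on compact sets of regular pairs,
\begin{equation}\label{e:asy}
\p_t(x,y)=\frac{1+O(\sqrt t)}{(2\pi t)^{n/2}\sqrt{\varpi_y(x)\varpi_y(y)}}\exp\Bigl(-\frac{\ds(x,y)^2}{2t}\Bigr).
\end{equation}
\end{thm}

The upper bound in \eqref{e:two} is attained at antipodal points of a round sphere. By \eqref{e:asy}, $(2\pi t)^{n/2}\int_\M\p_t(x,x)\,\m(\mathrm dx)$ tends to the Busemann--Hausdorff volume of $\M$, whatever $\m$ is.

The next statement covers the manifolds of \cite[Theorem 1.1]{OSu}, without the assumption $\m(\M)<\infty$.

\begin{cor}\label{c:3}
Let $(\M,F)$ be complete, with finite uniform convexity and smoothness constants, and let $S\subset\M$ be compact. Then \eqref{e:main}, \eqref{e:two} and \eqref{e:asy} hold for $x,y\in S$, measures $\mu$ supported in $S$, and small $t$, with constants depending on $S$.

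On a Minkowski space $(\R^n,F)$ with the Lebesgue measure, there is $C=C(F)$ such that
\[
\frac1C\int\G_t(x,y)\,\mu(\mathrm dy)\le\T_t\mu(x)\le C\int\G_t(x,y)\,\mu(\mathrm dy)
\]
for all $t>0$, $x\in\R^n$ and compactly supported $\mu\ge0$.
\end{cor}

As far as we know, \eqref{e:main} is new even on Minkowski spaces. It is similar in spirit to the estimates of Kilpel\"ainen and Mal\'y \cite{KM}, which bound solutions of non-linear elliptic equations by potentials. Here the bound must also capture the exact Gaussian exponent and its prefactor.

Unlike Varadhan's formula, \eqref{e:main} is sensitive to the strong convexity and smoothness of the norm. On $(\R^n,\|\cdot\|_p)$ with $1<p<\infty$, the Gaussian still solves the heat equation, so a representation by it would force the convolution $\G_1*\G_1$ to be comparable to $\G_2$. Along a coordinate axis, however, their ratio is of order $|x|^{(n-1)(1-2/p)}$, which excludes every $p\ne2$.

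To prove Theorem~\ref{t:1}, we fix $(t,x)$ and follow the density $\G_{t-s}(x,\cdot)\T_s\mu$ along the geodesics that reach $x$ at time $t$. Where these geodesics are fast compared with diffusion, the density solves a linear equation up to an error that is summable over dyadic time scales (Section~\ref{sec:3}). Near the initial and the final time the equation is truly non-linear. The initial zone is handled by Aronson's estimates. The final zone is the main difficulty, because heat enters it on arbitrarily many scales and a constant factor could be lost on each. We avoid this loss by subtracting from the solution a time-dependent constant, chosen differently for the two inequalities.

\paragraph{The structure of the paper}
Section~\ref{sec:2} collects known facts, and Section~\ref{sec:3} contains the linearisation. The upper and lower estimates are proved in Sections~\ref{sec:4} and \ref{sec:5}, and the main results are deduced in Section~\ref{sec:6}.

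\section{Preliminaries}\label{sec:2}

Until Subsection~\ref{ss:non}, $\M$ is compact. We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $(\M,F,\m)$, and $a\asymp b$ if $a\lesssim b\lesssim a$. A subscript records further dependence.

\subsection{Finsler manifolds}
We refer to \cite{BCS,Oht} for the basic notions. Put $H(z,\xi):=\frac12F^*(\xi)^2$ for $\xi\in T_z^*\M$, so that $\Delta u=\dv_\m H_\xi(\mathrm du)$. Fix a Riemannian metric whose volume is the Busemann--Hausdorff measure, and write $|z-y|\asymp\ds(z,y)$ for its distance.

Solutions of the heat equation are $C^1$ in space and time, and $H^2_{\rm loc}$ in space \cite[\S4]{OS09}. By Schauder theory they are smooth where $\mathrm du\ne0$. The weighted Ricci curvature $\mathrm{Ric}_{n+1}$ is bounded below by compactness. Hence the Li--Yau estimate \cite[\S4]{OS14} gives, for every positive solution on $(0,1]\times\M$,
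\begin{equation}\label{e:LY}
\partial_s\log u\ge-C/s .
\end{equation}

\subsection{Linear equations}
Consider $\partial_sh=\dv(\bar\A Dh+b_1)+b_0$, where $\bar\A$ is measurable, symmetric and uniformly elliptic, on a parabolic cylinder of radius $\varrho\le1$. We use the following classical facts \cite{Tru}, \cite[Chapter VI]{Lie}.
\begin{itemize}
\item \emph{Local maximum principle.} For any $e>0$, the supremum of a subsolution on a smaller cylinder is at most a constant times the $L^e$-mean of $h_+$, plus $C\varrho\sup(|b_0|+|b_1|)$. The last term can be omitted if $h\ge0$ and $|b_i|\le Ch$.
\item \emph{Weak Harnack inequality.} If $h\ge0$ is a supersolution and $|b_i|\le Ch$, its mean on an interior cylinder is at most a constant times its infimum on a later one.
\item If $b_i=0$, solutions satisfy the scale-invariant H\"older estimate, and nonnegative solutions satisfy the Harnack inequality.
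\end{itemize}
On $\M$, the fundamental solution of $\partial_sh=\frac12\dv_\m(\bar\A\dd h)$ preserves mass, is H\"older continuous in both space variables, and has two-sided Gaussian bounds. The constants depend on $\bar\A$ only through its ellipticity \cite{Aro,SC}.

These facts apply to the heat equation because
\[
H_\xi(\alpha)-H_\xi(\beta)=\bar\A(\alpha-\beta),\qquad\bar\A:=\int_0^1H_{\xi\xi}\bigl(\beta+e(\alpha-\beta)\bigr)\dd e .
\]
Thus every solution, and every difference of two solutions, solves such a linear equation with uniform ellipticity. For the same reason, writing $\mathcal Hw:=\partial_sw-\frac12\Delta w$, we have
\begin{equation}\label{e:L1}
\frac{\mathrm d}{\mathrm ds}\int_\Omega(w_1-w_2)_+\dd\m\le\int_\Omega(\mathcal Hw_1-\mathcal Hw_2)_+\dd\m
\qquad\text{if }w_1\le w_2\text{ on }\partial\Omega .
\end{equation}
The next lemma is a routine consequence of the linear theory.

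\begin{lem}\label{l:meas}
Let $0\le u_i\in L^2(\M)$ and $u_i\m\to\mu$ weakly. Then $\T_su_i$ converges uniformly for each $s>0$, and the limit $\T_s\mu$ depends only on $\mu$. It solves the heat equation, has mass $\mu(\M)$, and for $s\le1$ satisfies
\begin{equation}\label{e:Ar}
\int s^{-n/2}e^{-C|z-y|^2/s}\mu(\mathrm dy)\lesssim\T_s\mu(z)\lesssim\int s^{-n/2}e^{-|z-y|^2/(Cs)}\mu(\mathrm dy).
\end{equation}
\end{lem}

\begin{proof}
We have $\T_su_i(z)-\T_su_j(z)=\int q_{ij}(z,\cdot)(u_i-u_j)\dd\m$, where $q_{ij}$ is the fundamental solution of a linear equation as above. The functions $q_{ij}(z,\cdot)$ are uniformly bounded and equicontinuous, so $(\T_su_i)_i$ is uniformly Cauchy. Interlacing two sequences shows that the limit is unique. The mass identity, the Gaussian bounds and the semigroup law pass to the limit.
\end{proof}

\subsection{Normal coordinates}
Identify $T_x\M$ isometrically with $\R^n$, and put $N(\zeta):=F(x,\zeta)$ and $f:=N^2/2$. On the injectivity domain we use the coordinates $z=\exp_x\zeta$. Then $\ds(x,z)=N(\zeta)$, and we write $\m=\varpi\dd\zeta$.

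The exponential map is $C^1$, and is smooth in polar coordinates up to the origin. Its $k$-th derivatives are therefore $O(|\zeta|^{2-k})$ for $k\ge2$. Consequently, uniformly on compact subsets of the injectivity domain in $T\M$, and for $\zeta,\xi\ne0$,
\begin{equation}\label{e:coef}
H_{\xi\xi}\asymp I,\qquad|\xi||H_{\xi\xi\xi}|+|H_{\zeta\xi\xi}|\lesssim1,\qquad|\log\varpi|+|D\log\varpi|+|\zeta||D^2\log\varpi|\lesssim1 .
\end{equation}
In particular $|H_{\xi\xi}(\alpha)-H_{\xi\xi}(\beta)|\lesssim|\alpha-\beta|/|\beta|$.

Let $\tau=t-s>0$. By the Gauss lemma, the covector $\beta:=Df/\tau$ satisfies
\begin{equation}\label{e:Gauss}
H(\beta)=f/\tau^2,\qquad H_\xi(\beta)=\zeta/\tau .
\end{equation}
The same identities hold with $\tau=-s<0$ if we use the normal coordinates of $\overline F$. The following computation covers both cases.

\begin{lem}\label{l:id}
Let $w=|\tau|^{-n/2}\varpi^{-1/2}\exp(f/\tau+\phi)$ and $\eta:=D\phi-\frac12D\log\varpi$. Then
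\begin{equation}\label{e:id}
\frac{\mathcal Hw}{w}=\dot\phi-\cN(\phi),\qquad\dot\phi:=\partial_s\phi-\frac{\zeta\cdot D\phi}{\tau},\qquad\cN(\phi):=\frac12\dv_\m\mathcal A+\mathcal B,
\end{equation}
where
\[
\mathcal A:=H_\xi(\beta+\eta)-H_\xi(\beta),\qquad\mathcal B:=H(\beta+\eta)-H(\beta)-H_\xi(\beta)\cdot\eta\asymp|\eta|^2 .
\]
\end{lem}

\begin{proof}
We have $D\log w=\beta+\eta$ and $\partial_s\log w=\partial_s\phi+f/\tau^2+n/(2\tau)$. By homogeneity and \eqref{e:Gauss},
\[
\frac{\Delta w}{2w}=\frac12\dv_\m H_\xi(\beta+\eta)+H(\beta+\eta)
=\frac{n+\zeta\cdot D\log\varpi}{2\tau}+\frac12\dv_\m\mathcal A+\frac f{\tau^2}+\frac{\zeta\cdot\eta}{\tau}+\mathcal B .
\]
Subtracting gives the claim.
\end{proof}

If $\phi$ is twice differentiable in space, \eqref{e:coef} yields
\begin{equation}\label{e:nd}
\dv_\m\mathcal A=H_{\xi\xi}(\beta+\eta):D\eta+O\Bigl(\frac{|\eta|}{|\zeta|}\Bigr).
\end{equation}
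Indeed, $|D\beta|/|\beta|\lesssim1/|\zeta|$. The formula also holds a.e.\ on $\{\beta+\eta=0\}$ if $H_{\xi\xi}(0)$ is read as $H_{\xi\xi}(\beta)$, since $\beta+\eta$ and $H_\xi(\beta+\eta)$ have zero derivative a.e.\ on that set.

\section{Linearisation along geodesics}\label{sec:3}

Fix $r_0\in(0,1)$ such that $32r_0$ is less than the injectivity radius. In Sections~\ref{sec:3}--\ref{sec:5} we fix $x\in\M$ and $t\in(0,1]$; no constant depends on them.

\subsection{Moving coordinates}
For $s\in(0,t)$ put $\tau:=t-s$ and $\ell:=(s\tau/t)^{1/2}$, so that $\ell^2\le\min\{s,\tau\}\le2\ell^2$. We label the point $(s,z)$, where $z=\exp_x\zeta$, by $(s,v)$ with $v:=\zeta/\tau$. The lines $v=\mathrm{const}$ are the geodesics reaching $x$ at time $t$, and $\dot\phi$ is the derivative along them. Put
\[
r:=\ds(x,z)=\tau N(v),\qquad R:=\ell N(v)=r\Bigl(\frac{s}{t\tau}\Bigr)^{1/2}.
\]
The number $R$ compares transport with diffusion. Note that
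\begin{equation}\label{e:R}
\ell\lesssim\frac\ell r=\frac{\ell^2}{\tau R}\le\frac1R .
\end{equation}
To a function $w\ge0$ we associate
\[
\rho_w:=\tau^{n/2}e^{-f(\zeta)/\tau}\varpi^{1/2}w,\qquad\nu_w:=\ell^{-2}\rho_w\dd s\dd v .
\]
Thus $\log\rho_w$ is the function $\phi$ of Lemma~\ref{l:id}, and
\begin{equation}\label{e:nu}
\nu_w\asymp\ell^{-2}\,\G_\tau(x,z)\,w(s,z)\dd s\,\m(\mathrm dz).
\end{equation}
With $\A:=H_{\xi\xi}(\zeta,Df(\zeta))$, define for functions $\chi(s,v)$
\[
\cL\chi:=\ell^2\Bigl(\partial_s\chi+\frac{\A:D_v^2\chi}{2\tau^2}\Bigr),\qquad
\|\chi\|:=\sup\Bigl(|\chi|+\ell^2|\partial_s\chi|+\frac\ell\tau|D_v\chi|+\frac{\ell^2}{\tau^2}|D_v^2\chi|\Bigr).
\]

Around a point $(s_*,v_*)$ we use the coordinates $(\theta,X)$ given by
\[
s=s_*+\ell_*^2\theta,\qquad v=v_*+(\ell_*/\tau_*)X,
\]
and we put $Q(a):=\{|\theta|<a^2,\ |X|<a\}$. We call $Q:=Q(1/4)$ a \emph{cell}, and call it \emph{admissible} if it meets $\{R\ge K_0,\ r\le8r_0\}$, where $K_0$ is a large constant. Since $\ell_*/\tau_*\le1/\ell_*$, each of $s,\tau,r,R$ varies by a factor less than $2$ on an admissible cell.

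\begin{prop}\label{p:lin}
There are $\gamma\in(0,1)$ and $K_0$ with the following property. Let $Q$ be an admissible cell, $\chi\ge0$ a smooth function with compact support in $Q(1/8)$, and $u$ a solution of the heat equation near $\overline Q$.
\begin{enumerate}
\item[(i)] If $w=(u-\bar u(s))_+$ with $\bar u$ Lipschitz and non-decreasing, then
\[
-\int\cL\chi\dd\nu_w\lesssim\|\chi\|\int_QR^{-\gamma}\dd\nu_w .
\]
\item[(ii)] If $w=u\ge0$, then
\[
\int\cL\chi\dd\nu_w\lesssim\|\chi\|\int_QR^{-\gamma}\dd\nu_w .
\]
\end{enumerate}
\end{prop}

In case (ii) we may assume $w>0$, by adding a constant and letting it tend to $0$. In the next two subsections we write $\rho=\rho_w=e^\phi$, and derivatives and integrals refer to $(\theta,X)$ unless stated otherwise.

\subsection{Uniform bounds}

\begin{lem}\label{l:cell}
There is $p\ge2$ such that the following hold in both cases, for small $h>0$.
\begin{enumerate}
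\item[(a)] $\sup_{Q(1/5)}\rho\lesssim\iint_Q\rho$.
\item[(b)] If $\rho\le1$ on $Q(1/5)$, then
\[
\iint_{Q(1/8)}\Bigl(\max_{|X'-X|\le h}\rho(\theta,X')-\rho(\theta,X)\Bigr)\lesssim h^{1/p}.
\]
In case {\rm(ii)}, the same bound holds for $\rho(\theta,X)-\min_{|X'-X|\le h}\rho(\theta,X')$.
\item[(c)] In case {\rm(ii)}, $\rho(\theta,X)\le e^{C/h}\rho(\theta',X')$ for any two points of $Q(1/5)$ with $\theta'\ge\theta+h$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $\ell_*D_\zeta=(\tau_*/\tau)D_X$. By Lemma~\ref{l:id}, on $\{w>0\}$ we have
\[
\partial_\theta\phi-\dv\bigl(\bar\A(D\phi+b)\bigr)\le B,\qquad C^{-1}|D\phi|^2-C\le B\le C|D\phi|^2+C,
\]
with equality in the first relation in case (ii). Here $\bar\A$ is symmetric and uniformly elliptic, and $b$ is bounded, independently of the cell. For $e>0$, the function $\sigma=\rho^e$ therefore satisfies
\[
\partial_\theta\sigma-\dv\bigl(\bar\A(D\sigma+e\sigma b)\bigr)\le e\sigma\bigl(B-e\bar\A(D\phi+b)\cdot D\phi\bigr),
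\]
again with equality in case (ii). The right-hand side is at most $C\sigma$ for a large exponent $e=p$. It is at least $-C\sigma$ for a small exponent $e=q<1$.

Hence $\rho^p$ is a subsolution of a linear equation, and in case (ii) $\rho^q$ is a supersolution. The first statement holds across $\{w=0\}$ as well: $w$ is a Lipschitz weak subsolution of the heat equation, and may be tested with cut-offs of $\rho^p/w$.

The local maximum principle for $\rho^p$ with exponent $1/p$ gives (a). With exponent $q/p$, followed by the weak Harnack inequality for $\rho^q$, it gives a scale-invariant Harnack inequality for $\rho$. A chain of $O(1/h)$ cylinders then gives (c).

For (b), let $\sigma=\rho^p$, respectively $\sigma=-\rho^q$. On $Q(1/5)$ we have $|\sigma|\le1$ and $\partial_\theta\sigma\le\dv(\bar\A D\sigma+b_1)+C$ with $b_1$ bounded. By Caccioppoli's inequality, $D\sigma$ is bounded in $L^2(Q(1/6))$. Testing with a cut-off shows that, on $Q(1/7)$, $\partial_\theta\sigma$ is the divergence of a field bounded in $L^2$ plus a measure of bounded mass.

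Mollifying in $X$ at scale $h$ changes $\sigma$ by $O(h)$ in $L^1$. It produces a function whose $\theta$-derivative has total variation $O(1/h)$. Thus a translation by $O(h^2)$ in $\theta$ and $O(h)$ in $X$ changes $\sigma$ by $O(h)$ in $L^1(Q(1/8))$.

Now apply the local maximum principle to $\sigma-\sigma(\theta,X)$ on the cylinder $Z$ of radius $2h$ centred at $(\theta,X)$:
\[
\max_{|X'-X|\le h}\sigma(\theta,X')-\sigma(\theta,X)\lesssim h+\frac1{|Z|}\iint_Z|\sigma-\sigma(\theta,X)| .
\]
The integral of the right-hand side over $(\theta,X)\in Q(1/8)$ is $O(h)$. Since $\rho$ is a $(1/p)$-H\"older, respectively Lipschitz, function of $\sigma$, (b) follows.
\end{proof}

\subsection{Proof of Proposition~\ref{p:lin}}
We first expand $\cN$ in the variable $\zeta$. Since $|\beta|\asymp N(v)$ and $\mathcal B=\frac12\A\eta\cdot\eta+O(|\eta|^3/N(v))$, formula \eqref{e:nd} gives
\[
\Bigl|\cN(\phi)-\frac12\A:(D_\zeta^2\phi+D_\zeta\phi\otimes D_\zeta\phi)\Bigr|
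\lesssim\frac{|\eta|}{N(v)}\bigl(|D_\zeta^2\phi|+|\eta|^2\bigr)+\frac{1+|D_\zeta\phi|}{r}.
\]
Moreover $|D_\zeta\A|\lesssim1/r$, so by \eqref{e:R} the oscillation of $\A$ on a time slice of $Q$ is $O(1/R_*)$. Put $\mathbf a(\theta):=\tau_*^2\A(s,v_*)/(2\tau^2)$. Multiplying by $\ell_*^2$ and using \eqref{e:R}, we find in the variables $(\theta,X)$
\begin{equation}\label{e:jet}
\bigl|\ell_*^2\cN(\phi)-\mathbf a:(D^2\phi+D\phi\otimes D\phi)\bigr|\lesssim R_*^{-1}(1+|D\phi|)(1+|D\phi|^2+|D^2\phi|).
\end{equation}
This holds for every $2$-jet with $\beta+\eta\ne0$, and $\cN$ is increasing in the Hessian.

Normalise so that $\|\chi\|=1$ and $\sup_{Q(1/5)}\rho=1$, and put $h:=R_*^{-1/7}$. By Lemma~\ref{l:cell}(a) and the oscillation bound for $\A$, it suffices to prove
\begin{equation}\label{e:goal}
\mp\iint\rho\,(\partial_\theta\chi+\mathbf a:D^2\chi)\lesssim h^{1/p},
\end{equation}
with the upper sign in case (i). This gives $\gamma=1/(7p)$. We use sup- and inf-convolutions, as in the theory of viscosity solutions \cite{Jen}.

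\paragraph{Case (i)}
Let $\hat\phi:=\max\{\phi,-1/h\}$. On $Q(1/8)$ define
\[
\Phi(\theta,X):=\max_{|X'|\le1/6}\bigl\{\hat\phi(\theta,X')-2h^{-3}|X-X'|^2\bigr\}.
\]
Every maximiser satisfies $|X'-X|<h$. The function $\Phi\le0$ is Lipschitz, $|D\Phi|\lesssim h^{-2}$, and $D^2\Phi\ge-4h^{-3}I$. It follows that its pointwise Hessian satisfies $\iint\chi|D^2\Phi|\lesssim h^{-3}$. By Lemma~\ref{l:cell}(b),
\begin{equation}\label{e:close}
\iint_{Q(1/8)}|e^\Phi-\rho|\lesssim h^{1/p}.
\end{equation}

At almost every $(\theta,X)$, the functions $\Phi$ and $\bar u$ are differentiable in time, and $\Phi$ has a second-order expansion in $X$. Take such a point and a maximiser $X'$. A translate of $\Phi$, plus a constant, touches $\hat\phi$ from above at $(\theta,X')$. We claim that
\begin{equation}\label{e:Phi}
\partial_\theta\Phi\le\mathbf a:(D^2\Phi+D\Phi\otimes D\Phi)+CR_*^{-1}h^{-2}(h^{-4}+|D^2\Phi|).
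\end{equation}
If $\phi(\theta,X')<-1/h$, then $\hat\phi$ is locally constant. So $\partial_\theta\Phi=0$ and $D^2\Phi\ge0$, and \eqref{e:Phi} is clear.

Otherwise, the translate touches $\phi$ itself. Then $D\phi=D\Phi$, and $|\eta|\lesssim h^{-2}/\ell_*$ is much smaller than $|\beta|\asymp R_*/\ell_*$. Hence $\mathrm du\ne0$, and $u$ is smooth near that point. There we have $\partial_\theta\phi=\partial_\theta\Phi$, $D^2\phi\le D^2\Phi$ and $\mathcal Hw\le0$. Now \eqref{e:Phi} follows from \eqref{e:id}, the monotonicity of $\cN$ and \eqref{e:jet}.

Multiply \eqref{e:Phi} by $\chi e^\Phi$ and integrate. Since $e^\Phi$ is semiconvex in $X$, its distributional Hessian dominates the pointwise one. As $\mathbf a$ depends only on $\theta$, we get
\[
-\iint e^\Phi(\partial_\theta\chi+\mathbf a:D^2\chi)\lesssim R_*^{-1}h^{-6}=h .
\]
Together with \eqref{e:close}, this proves \eqref{e:goal}.

\paragraph{Case (ii)}
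Let $\theta_0$ be the first $\theta\in[-1/64,1/64]$ with $\max_{|X|\le1/6}\rho(\theta,X)\ge h$, and let $\theta_0=1/64$ if there is none. The region $\theta<\theta_1:=\theta_0+h$ contributes $O(h)$ to \eqref{e:goal}.

For $\theta\ge\theta_1$ and $|X|\le1/6$, Lemma~\ref{l:cell}(c) gives $-C_1/h\le\phi\le0$. For these $\theta$ put
\[
\Phi(\theta,X):=\min_{|X'|\le1/6}\bigl\{\phi(\theta,X')+2C_1h^{-3}|X-X'|^2\bigr\}.
\]
Minimisers again satisfy $|X'-X|<h$. Now $\Phi$ is semiconcave and its translates touch $\phi$ from below. The argument of case (i) gives \eqref{e:close} on $\{\theta>\theta_1\}$, and the reverse of \eqref{e:Phi} with the opposite sign of the error. Integration by parts yields
\[
\iint_{\theta>\theta_1}e^\Phi(\partial_\theta\chi+\mathbf a:D^2\chi)\le-\int(e^\Phi\chi)(\theta_1,X)\dd X+Ch\le Ch .
\]
This proves \eqref{e:goal}. \qed

\subsection{Test functions}
Take a Whitney partition of unity of $(0,t)$, and on each of its intervals a lattice partition in $v$. This gives a locally finite partition of unity $(\chi_i)$ with $\operatorname{supp}\chi_i\subset Q_i(1/8)$ and $\|\chi_i\|\lesssim1$, where the cells $Q_i$ have bounded overlap.

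Fix a smooth $\omega:\R\to[0,1]$ with $\omega=0$ on $(-\infty,1]$, $\omega'>0$ on $(1,8)$ and $\omega=1$ on $[8,\infty)$. For a large $K\ge2K_0$ define
\[
\Lambda:=N(v)^{-\gamma/2}\int_{t/2}^s\ell^{-2-\gamma/2}\dd s',\qquad
\Theta_\pm:=(1\pm\Lambda)\,\omega(R/K)\bigl(1-\omega(r/r_0)\bigr).
\]
Then $|\Lambda|\lesssim R^{-\gamma/2}$ and $\ell^2\partial_s\Lambda=R^{-\gamma/2}$. Each application of $(\ell/\tau)D_v$ gains a factor $\ell/(\tau N(v))\le1/R$. Hence $\Theta_\pm\ge0$ and $\|\Theta_\pm\|\lesssim1$, uniformly in large $K$. Since $\ell^2\partial_sR=R(\tau-s)/(2t)$, on $\{r\le r_0\}$ we have
\begin{equation}\label{e:Theta}
\cL\Theta_\pm=\pm R^{-\gamma/2}\omega\Bigl(\frac RK\Bigr)+(1\pm\Lambda)\,\frac RK\,\omega'\Bigl(\frac RK\Bigr)\frac{\tau-s}{2t}+O(R^{-2}).
\end{equation}
The cells meeting the support of $\Theta_\pm$ are admissible. They lie in the union $W$ of
\begin{gather*}
E:=\{R>8K,\ r\le r_0\},\qquad L:=\{K/2\le R\le8K,\ r\le r_0\},\\
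O:=\{R\ge K/2,\ r_0<r\le16r_0\}.
\end{gather*}
The set $W$ stays away from $s=0$. Therefore, by \eqref{e:nu}, $\nu_w(W)<\infty$ for every $w$ that is bounded on $W$ and is $O(r+\tau)$ near $(t,x)$. For such $w$, the sums over $i$ below converge absolutely.

From now on $\mu\ne0$ is a finite nonnegative measure, and
\[
u(s,\cdot):=\T_s\mu,\qquad\G_t\mu(x):=\int\G_t(x,y)\,\mu(\mathrm dy),\qquad\varepsilon_t:=e^{-r_0^2/(10t)}\mu(\M).
\]
On $O$ we have $\ell^{-2}=r^2/(R\tau)^2\lesssim\tau^{-2}$. Since $u(s,\cdot)$ has mass $\mu(\M)$, \eqref{e:nu} gives
\begin{equation}\label{e:out}
\nu_u(O)\lesssim\varepsilon_t .
\end{equation}

\section{Upper estimate}\label{sec:4}

\begin{prop}\label{p:up}
There is $t_0=t_0(\M,F,\m)>0$ such that $\T_t\mu(x)\lesssim\G_t\mu(x)+\varepsilon_t$ for $t\le t_0$.
\end{prop}

We begin with the zone near the initial time.

\begin{lem}\label{l:src}
There is $\kappa\in(0,1/10)$ such that, for every $K$,
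\[
\nu_u(L\cap\{s\le\kappa t\})\lesssim_K\G_t\mu(x),
\]
and $u\lesssim_K\G_t\mu(x)$ on $\{\kappa t/2\le s\le\kappa t,\ R\le8K\}$.
\end{lem}

\begin{proof}
Let $s\le\kappa t$ and $R\le8K$, so that $r/t\lesssim K/\sqrt s$. For any $y\in\M$,
\[
\frac{\ds(x,y)^2}{2t}-\frac{r^2}{2\tau}\le C\,\frac{r|z-y|+|z-y|^2}{t}\le CK\frac{|z-y|}{\sqrt s}+C\kappa\frac{|z-y|^2}{s}.
\]
If $\kappa$ is small, \eqref{e:Ar} therefore gives
\[
\G_\tau(x,z)\,u(s,z)\lesssim_K\int\G_t(x,y)\,s^{-n/2}e^{-c|z-y|^2/s}\mu(\mathrm dy).
\]
The second assertion follows at once.

For the first, fix $y$, and let $J(s)$ be the integral of $s^{-n/2}e^{-c|z-y|^2/s}$ over the time-$s$ slice of $L$. Always $J(s)\lesssim1$. On this slice $r\asymp Kt/\sqrt s$. So, except for $s$ in an interval of bounded logarithmic length, we have $|z-y|\gtrsim r\gtrsim t/\sqrt s$ there, and $J(s)\lesssim e^{-c't^2/s^2}$. Hence $\int_0^{\kappa t}J(s)\dd s/s\lesssim1$, and we conclude by \eqref{e:nu} and Fubini's theorem.
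\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:up}]
Let $\Gamma:=\{s\ge\kappa t/2,\ R\le8K\}$. On $\Gamma$ we have $r\le K'\sqrt\tau$, where $K':=8K\sqrt{2/\kappa}$. We require $4K'\sqrt{t_0}\le r_0$. Put
\[
\bar u(s):=\max\bigl\{u(s',z):(s',z)\in\Gamma,\ s'\le\max\{s,\kappa t\}\bigr\},\qquad w:=(u-\bar u)_+ .
\]
The function $\bar u$ is locally Lipschitz and non-decreasing. We have $w\le u$, and $w=0$ on $\Gamma$. Also $w=O(r)$ near $(t,x)$, because $\bar u(s)\ge u(s,x)$.

Apply Proposition~\ref{p:lin}(i) to each $\Theta_-\chi_i$ and sum:
\[
-\int\cL\Theta_-\dd\nu_w\lesssim\int_WR^{-\gamma}\dd\nu_w .
\]
By \eqref{e:Theta}, $-\cL\Theta_-\ge\frac12R^{-\gamma/2}$ on $E$. We now fix $K$ so large that the part of the right-hand side over $E$ can be absorbed. Since $w$ vanishes on $L\cap\{s\ge\kappa t\}$, Lemma~\ref{l:src} and \eqref{e:out} give
\[
\int_ER^{-\gamma/2}\dd\nu_w\lesssim\nu_w(L\cup O)\lesssim I:=\G_t\mu(x)+\varepsilon_t .
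\]
The region $\{s\ge\kappa t/2,\ r\le4K'\sqrt\tau\}$ is contained in $\Gamma\cup E$, and $R\le4K'$ on it. Therefore
\begin{equation}\label{e:flux}
\int_{\kappa t/2}^t\tau^{-1-n/2}\int_{r\le4K'\sqrt\tau}w\dd\m\dd s\lesssim I .
\end{equation}

It remains to see that $\bar u$ can grow only at the expense of $w$. For $k\ge-2$ put $\tau_k:=(1-\kappa)(1-\kappa/8)^kt$ and $s_k:=t-\tau_k$. Then $s_0=\kappa t$ and $s_{-2}\ge\kappa t/2$. For $k\ge0$ put
\[
Z_k:=[s_{k-1},s_{k+1}]\times\{r\le2K'\sqrt{\tau_k}\},\qquad w_k:=\max_{Z_k}w .
\]
The function $w$ is a subsolution of the linear equation satisfied by $u$. The local maximum principle on $[s_{k-2},s_{k+1}]\times\{r\le3K'\sqrt{\tau_k}\}$ and \eqref{e:flux} give $\sum_kw_k\lesssim I$.

The function $\bar u(s_{k+1})+w_k-u$ is a nonnegative solution of the same linear equation on $Z_k$. At the point $(\frac12(s_{k-1}+s_k),x)\in\Gamma$ it is at least $\bar u(s_{k+1})-\bar u(s_k)$. If this difference is positive, then the function equals $w_k$ at some point of $\Gamma$ with time in $(s_k,s_{k+1}]$. The Harnack inequality thus gives $\bar u(s_{k+1})-\bar u(s_k)\lesssim w_k$.

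Finally, $\bar u(s_0)\lesssim I$ by Lemma~\ref{l:src}. Hence $u(t,x)\le\lim_k\bar u(s_k)\lesssim I$.
\end{proof}

\section{Lower estimate}\label{sec:5}

\begin{prop}\label{p:low}
After decreasing $t_0$, we have $\G_t\mu(x)\lesssim\T_t\mu(x)+\varepsilon_t$ for $t\le t_0$.
\end{prop}

\subsection{Outline of the proof}
Put $a:=u(t,x)$. We use $\Theta_+$ to bound the $\nu_u$-mass of the part of $L$ near the initial time by that of the part near the final time. The latter is of order $a$ on each dyadic scale, and so is infinite. We therefore subtract a constant on each scale, after showing that the oscillations of $u$ near $(t,x)$ are summable. The constant $K$ will be chosen afresh.

\subsection{Summable oscillations}
In this section $s_k:=t-4^{-k}t$ for $k\ge1$.

\begin{lem}\label{l:BV}
There are numbers $0\le a_1\le a_2\le\dots\le a$ and $\lambda_k>0$ such that
\[
\sum_k\lambda_k\lesssim a\lesssim\lambda_1,\qquad a_{k+1}-a_k\le\lambda_k\le2\lambda_{k+1},\qquad a-a_k=O(4^{-k}),
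\]
where the last constant may depend on $u$. Moreover, for $s\in[s_k,s_{k+1}]$ and every $K\ge1$,
\[
u(s,z)\ge a_k-C\lambda_k\Bigl(1+\frac r{\sqrt\tau}\Bigr),\qquad\text{and}\qquad u(s,z)\le a_k+C_K\lambda_k\quad\text{if }r\le K\sqrt\tau .
\]
\end{lem}

\begin{proof}
By \eqref{e:LY}, $\tilde u(s,z):=e^{C_1(s-t)/t}u(s,z)$ is non-decreasing in $s\in[t/4,t]$ for some constant $C_1$. Put
\[
a_k:=\tilde u(s_k,x),\qquad e_k:=a_{k+2}-a_k+4^{-k}a,\qquad B_k:=\{r\le2^{-k}\sqrt t\}.
\]
Then $\sum_ke_k\le3a$. Write $KB_k:=\{r\le K2^{-k}\sqrt t\}$.

Let $h:=s_{k+1}-s_k$. The function $e^{C_1h/t}u(s+h,\cdot)-u(s,\cdot)$ is nonnegative. It is a difference of two solutions, so it satisfies the Harnack inequality. Compare its values at $(s_k,z)$ and $(s_k+h/4,x)$, and note that $s_k+5h/4=s_{k+2}$. This gives
\begin{equation}\label{e:inc}
0\le\tilde u(s_{k+1},z)-\tilde u(s_k,z)\lesssim_Ke_k\qquad\text{for }z\in KB_k .
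\end{equation}
The Harnack inequality also gives $u\lesssim_Ka$ on $[s_k,s_{k+1}]\times KB_k$. Consequently,
\begin{equation}\label{e:inc2}
0\le u(s,z)-\tilde u(s_k,z)\lesssim_Ke_k\qquad\text{on }[s_k,s_{k+1}]\times KB_k .
\end{equation}

Let $o_k$ be the oscillation of $\tilde u(s_k,\cdot)$ on $B_k$. By \eqref{e:inc2}, the oscillation of $u$ on $[s_k,s_{k+1}]\times B_k$ is at most $o_k+Ce_k$. By the H\"older estimate there is a fixed $j$ such that the oscillation of $\tilde u(s_{k+1},\cdot)$ on $B_{k+j}$ is at most half of this. Using \eqref{e:inc} to reach the time $s_{k+j}$, we find
\[
o_{k+j}\le\tfrac12o_k+C(e_k+\dots+e_{k+j}).
\]
Since each $o_k\lesssim a$, summation gives $\sum_ko_k\lesssim a$. Define
\[
\lambda_k:=\sum_{i=1}^k2^{i-k}(o_i+e_i).
\]
The assertions about the two sequences are then clear.

Let $s\in[s_k,s_{k+1}]$ and $z\in B_1$. Let $i\le k$ be the largest index with $z\in B_i$, so that $2^{k-i}\lesssim1+r/\sqrt\tau$. By monotonicity,
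\[
u(s,z)\ge\tilde u(s_i,z)\ge a_i-o_i\ge a_k-2^{k-i}\lambda_k .
\]
If $r\le K\sqrt\tau$, then $z\in KB_k$ and $2^{k-i}\lesssim K$. So \eqref{e:inc} and \eqref{e:inc2} give
\[
u(s,z)\le a_i+o_i+C_K(e_i+\dots+e_k)\le a_k+C_K\lambda_k .
\]
If $z\notin B_1$, then $a\lesssim2^k\lambda_k\lesssim\lambda_kr/\sqrt\tau$. The two bounds then follow from $u\ge0$ and $u\lesssim_Ka$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:low}}
For $s\in[s_k,s_{k+1})$ put $\bar u(s):=a_k$ and $g:=\lambda_{k+1}(1+R)$. For $s<s_1=3t/4$ put $\bar u=g=0$. Let $w:=(u-\bar u)_+$, which is $O(r+\tau)$ near $(t,x)$. By \eqref{e:nu} and Lemma~\ref{l:BV},
\[
\nu_g(W)\lesssim\sum_k\lambda_k\lesssim a .
\]

For each admissible cell $Q_i$ put $c_i:=\inf_{Q_i}\min\{u,\bar u\}\ge0$. Since $\tau$ and $R$ vary by a factor less than $2$ on $Q_i$, Lemma~\ref{l:BV} shows that $0\le\bar u-c_i\lesssim g$ there. (For $s<s_2$ this follows from $c_i\ge0$ and $a\lesssim\lambda_1$.) Thus $u-c_i$ is a nonnegative solution on $Q_i$, and
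\[
w\le u-c_i\le w+Cg .
\]
Apply Proposition~\ref{p:lin}(ii) to $u-c_i$ and $\Theta_+\chi_i$, replace $u-c_i$ by $w$, and sum. We obtain
\begin{equation}\label{e:sum}
\int_W\bigl(\cL\Theta_+-CR^{-\gamma}\bigr)\dd\nu_w\le Ca,
\end{equation}
with $C$ independent of $K$.

Put
\[
L':=L\cap\{s\le t/4,\ 4K\le R\le6K\},\qquad L'':=L\cap\{s\le t/4,\ R<2K\}.
\]
By \eqref{e:Theta}, for large $K$ the integrand in \eqref{e:sum} is
\begin{itemize}
\item nonnegative on $E$ and on $L\cap\{s\le t/4,\ R\ge2K\}$;
\item at least a constant $c>0$ on $L'$;
\item at least $-CK^{-\gamma}$ on $L''$, and at least $-C$ everywhere.
\end{itemize}
Here $c$ and $C$ do not depend on $K$.

We also have $\nu_w(L\cap\{s>t/4\})\lesssim_Ka$. This follows from Lemma~\ref{l:BV} for $s\ge3t/4$, and from the Harnack inequality for $t/4<s<3t/4$. As $w=u$ for $s\le t/4$, \eqref{e:sum} and \eqref{e:out} yield
\begin{equation}\label{e:LL}
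\nu_u(L')\le CK^{-\gamma}\nu_u(L'')+C_Ka+C\varepsilon_t .
\end{equation}

Next we claim that
\begin{equation}\label{e:LL2}
\nu_u(L'')\le C\nu_u(L')+C_Ka,
\end{equation}
with $C$ independent of $K$. Along a line $v=\mathrm{const}$, $R$ increases and $r$ decreases for $s\le t/4$. Suppose that $R(t/4,v)\ge6K$ and that the line meets $L''$. Its section with $L''$ has $\ell^{-2}\mathrm ds$-measure $\lesssim1$, and its section with $L'$ has measure $\asymp1$. Times $s$ and $s'$ in the respective sections satisfy $4\le s'/s\le200$. A bounded number of applications of Lemma~\ref{l:cell}(c) gives $\rho_u(s,v)\lesssim\rho_u(s',v)$, which we integrate.

If instead $R(t/4,v)<6K$, the points of $L''$ on the line satisfy $s\gtrsim t$ and $r\lesssim K\sqrt t$. There $u\lesssim_Ka$ by the Harnack inequality. This proves \eqref{e:LL2}.

We now fix $K$ so large that \eqref{e:LL} and \eqref{e:LL2} give $\nu_u(L')\lesssim a+\varepsilon_t$. It remains to show that
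\begin{equation}\label{e:last}
\G_t\mu(x)\lesssim\nu_u(L')+a+\varepsilon_t .
\end{equation}
Write $d:=\ds(x,y)$. The points $y$ with $d>r_0/2$ contribute $O(\varepsilon_t)$ to $\G_t\mu(x)$. Those with $d<100K\sqrt t$ contribute $O(a)$, by the lower bound in \eqref{e:Ar}.

For any other $y$, put $s_y:=(5Kt/d)^2\le t/400$. The cylinder
\[
\{s_y\le s\le1.1\,s_y,\ |z-y|\le\sqrt{s_y}\}
\]
lies in $L'$. On it,
\[
\frac{r^2}\tau-\frac{d^2}t=R^2+\frac{r^2-d^2}{t}\lesssim K^2,
\]
so $\G_\tau(x,z)\gtrsim\G_t(x,y)$. Insert the lower bound of \eqref{e:Ar} into \eqref{e:nu}, and for each such $y$ integrate only over this cylinder. This proves \eqref{e:last}. \qed

\section{Proofs of the main results}\label{sec:6}

\subsection{Proof of \eqref{e:main}}
For $j\in\mathbb N$, let $\G^{(j)}_t$ be the $j$-fold composition of the linear operator with kernel $\G_{t/j}$ with respect to $\m$. We use the same symbol for its kernel; such path integrals are classical in the linear case \cite{Mol,Lud}.

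We have $\T_t=(\T_{t/j})^j$, heat flow preserves mass, and $\G_t\m\lesssim1$. Iterating Propositions~\ref{p:up} and \ref{p:low} therefore gives, for $t\le t_0$,
\begin{equation}\label{e:it}
\T_t\mu\lesssim_j\G_t^{(j)}\mu+e^{-jr_0^2/(10t)}\mu(\M),\qquad
\G_t^{(j)}\mu\lesssim_j\T_t\mu+e^{-jr_0^2/(10t)}\mu(\M).
\end{equation}
Let $d_0$ be the diameter of $\M$. Fix $j$ with $d_0/j<r_0$ and $jr_0^2/10>d_0^2/2+1$.

With $z_0=x$ and $z_j=y$, the sum $\sum_i\ds(z_{i-1},z_i)^2$ is at least $\ds(x,y)^2/j$. Equality holds at equally spaced points on a minimal geodesic. Since $\ds^2$ is $C^{1,1}$ near the diagonal, moving these points by at most $\sqrt t$ increases the sum by $O(t)$. Hence, for small $t$,
\[
\G_t(x,y)\lesssim\G^{(j)}_t(x,y)\lesssim t^{-jn/2}\G_t(x,y).
\]
In particular $\G_t^{(j)}\mu\gtrsim e^{-d_0^2/(2t)}\mu(\M)$, so the error terms in \eqref{e:it} are negligible. Thus $\T_t\mu\asymp\G_t^{(j)}\mu$ for all $\mu$, provided $t$ is at most some $t_1>0$.

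Taking $\mu=\delta_y$ gives $\p_t\asymp\G^{(j)}_t$. This proves \eqref{e:main} for $t\le t_1$, together with
\begin{equation}\label{e:crude}
\G_t\lesssim\p_t\lesssim t^{-jn/2}\G_t .
\end{equation}
For $t\ge t_1$, \eqref{e:Ar} at time $t_1$ and the maximum principle give $\T_t\mu\asymp\mu(\M)$ and $\p_t\asymp1$. \qed

\subsection{Proof of \eqref{e:asy}}
Use the normal coordinates of $\overline F$ at $y$, so that $r:=N(\zeta)=\ds(z,y)$. We apply Lemma~\ref{l:id} with $\tau=-s$.

Let $(x,y)$ be regular. Choose a positively $1$-homogeneous function $\iota$ on $T_y\M$, smooth and positive away from $0$, and a number $e>0$, such that $\iota<1$ at $x$ and the closure of $\Omega:=\{\iota<1+e\}$ lies in the injectivity domain. This can be done uniformly for nearby pairs, by continuity of the distance to the cut locus \cite[\S8.4]{BCS}.

Put $\iota_+:=(\iota-1)_+$ and, for a small $\delta>0$,
\begin{gather*}
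U:=\frac{e^{-f/s}}{(2\pi s)^{n/2}\sqrt{\varpi(0)\varpi}},\qquad
\phi_0:=\frac12\Bigl(1-\omega\Bigl(\frac r{\sqrt s}\Bigr)\Bigr)\log\frac{\varpi}{\varpi(0)},\qquad
\psi:=\frac{\delta\iota_+^3}{s},\\
w_\pm:=U\exp\bigl(\phi_0\pm\psi\pm C_1\sqrt s\bigr).
\end{gather*}
By \eqref{e:coef}, $|\phi_0|\lesssim\sqrt s$ and $|\dot\phi_0|\lesssim s^{-1/2}$. The covector $\eta_0:=D\phi_0-\frac12D\log\varpi$ vanishes for $r\le\sqrt s$, and satisfies $|\eta_0|\lesssim1$ and $|D\eta_0|\lesssim s^{-1/2}$. Thus \eqref{e:nd} gives
\[
|\cN(\phi_0\pm\psi)|\lesssim\frac1{\sqrt s}+\frac{\delta\iota_+}{s}+\frac{\delta^2\iota_+^4}{s^2},
\qquad\text{while}\qquad
\dot\psi=\frac{\delta(3\iota\iota_+^2-\iota_+^3)}{s^2}\ge\frac{3\delta\iota_+^2}{s^2}.
\]
We have $C\delta\iota_+/s\le\delta\iota_+^2/s^2+C^2\delta$. So, for $\delta$ small and $C_1$ large, Lemma~\ref{l:id} shows that $\mathcal Hw_-\le0\le\mathcal Hw_+$ in $\Omega$. These functions are $C^{1,1}$ in space, so the inequalities hold weakly. On $\partial\Omega$ we have $\psi=\delta e^3/s$, and \eqref{e:crude} gives $w_-\le\p_s(\cdot,y)\le w_+$ there for small $s$.

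To check the initial condition, let $\tilde U:=\chi Ue^{\phi_0}$, where $\chi$ is a cut-off supported in $\Omega$ and equal to $1$ on $\{\iota\le1\}$. The estimates above give $\|\mathcal H\tilde U\|_{L^1}\lesssim s^{-1/2}$. By our normalisation, $\tilde U(s)\m\to\delta_y$ as $s\to0$. Inequality \eqref{e:L1} on $\M$ gives
\[
\|\T_{s-s'}\tilde U(s')-\tilde U(s)\|_{L^1}\lesssim\sqrt s\qquad\text{for }s'<s .
\]
Letting $s'\to0$ and using Lemma~\ref{l:meas}, we get $\|\p_s(\cdot,y)-\tilde U(s)\|_{L^1}\lesssim\sqrt s$.

We may assume $\psi\le f/(2s)$, so that $w_\pm-\tilde U\to0$ in $L^1(\Omega)$. Now \eqref{e:L1} on $\Omega$ yields $w_-\le\p_s(\cdot,y)\le w_+$ in $\Omega$ for small $s$. Since $\psi=0$ at $x$, this is \eqref{e:asy}. \qed

\subsection{Proof of \eqref{e:hinge} and \eqref{e:two}}
It suffices to consider small $t$. With \eqref{e:main} available, Molchanov's argument \cite{Mol} applies. Taking $\mu=\p_{t/2}(\cdot,y)\m$ in \eqref{e:main}, we get
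\begin{equation}\label{e:CK}
\p_t(x,y)\asymp\int_\M\p_{t/2}(x,z)\,\p_{t/2}(z,y)\,\m(\mathrm dz).
\end{equation}
By \eqref{e:crude}, this dominates the integral in \eqref{e:hinge}.

Conversely, the triples $(x,z,y)$ with $\ds(x,z)=\ds(z,y)=\ds(x,y)/2$ form a compact set. For these, both $(x,z)$ and $(z,y)$ are regular. On a neighbourhood of this set, \eqref{e:asy} allows us to replace $\p_{t/2}$ by $\G_{t/2}$. Outside the neighbourhood,
\[
\ds(x,z)^2+\ds(z,y)^2\ge\tfrac12\ds(x,y)^2+c
\]
for some $c>0$. By \eqref{e:crude}, the contribution of these $z$ to \eqref{e:CK} is $o(\p_t(x,y))$, uniformly. This proves \eqref{e:hinge}.

The lower bound in \eqref{e:two} is in \eqref{e:crude}. For the upper bound, put $d:=\ds(x,y)$ and $r:=\ds(x,z)$. Then
\[
r^2+\ds(z,y)^2\ge r^2+(d-r)_+^2\ge\tfrac12d^2+\tfrac12(r-d/2)^2 .
\]
In polar coordinates at $x$, \eqref{e:hinge} gives
\[
\p_t(x,y)\lesssim t^{-n}e^{-d^2/(2t)}\int_0^\infty e^{-(r-d/2)^2/(2t)}r^{n-1}\dd r\lesssim\Bigl(1+\frac d{\sqrt t}\Bigr)^{n-1}\G_t(x,y).
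\]
This completes the proofs of Theorems~\ref{t:1} and \ref{t:2}. \qed

\subsection{Noncompact case}\label{ss:non}

\begin{proof}[Proof of Corollary~\ref{c:3}]
By hypothesis, $H_{\xi\xi}$ is uniformly comparable to the inverse of a complete Riemannian metric. Differences of heat flows again solve uniformly elliptic linear equations, now in $H^1_0(\M)$. For $s\le1$ and $z,y$ in a compact set, their fundamental solutions are at most $Cs^{-n/2}e^{-c|z-y|^2/s}$. The constant $C$ depends on the compact set, but $c$ does not. This is the usual combination of the Davies--Gaffney estimate with the local maximum principle \cite{Stu}. The construction of Lemma~\ref{l:meas} therefore defines $\T_t\mu$ for compactly supported $\mu$.

Let $\Omega$ be a smooth relatively compact domain containing the $b$-neighbourhood of $S$, with $b$ large. By doubling a slightly larger domain, we embed $\overline\Omega$ in a compact $(\M',F',\m')$ that has the same structure near $\overline\Omega$. For large $b$, the two manifolds have the same minimal geodesics between points of $S$.

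Let $\mu$ be supported in $S$. On $(0,t]\times\partial\Omega$, both $\T_s\mu$ and $\T'_s\mu$ are at most $C_be^{-c'b^2/t}\mu(\M)$, with $c'$ independent of $b$. For $\T'$ this follows from \eqref{e:main} and \eqref{e:two}. By the maximum principle, applied to approximating $L^2$-data, $|\T_t\mu-\T_t'\mu|$ has the same bound in $\Omega$.

On the other hand, $\T'_t\mu\ge c_be^{-(\operatorname{diam}S)^2/(2t)}\mu(\M)$ on $S$. For large $b$ we conclude that $\T_t\mu/\T'_t\mu=1+O(e^{-1/t})$ on $S$, uniformly in $\mu$. The first assertion follows.

On a Minkowski space all pairs are regular, so $\p_t\asymp\G_t$ on the unit ball for small $t$. The scaling $(t,x)\mapsto(\lambda^2t,\lambda x)$ reduces the second assertion to the first, with $S$ the closed unit ball.
\end{proof}

\subsection{Further problems}
We have not determined the exact constant in the asymptotics at the cut locus. When two minimal geodesics meet at an angle, the equation does not linearise near their endpoint, and we do not expect their contributions simply to add.

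The example of $(\R^n,\|\cdot\|_p)$ shows that the representation does not extend to all metric measure spaces. It would be interesting to know whether uniform convexity and smoothness suffice, since our proof also uses third derivatives of $F^2$.

Finally, $\p_t(\cdot,y)$ is the natural candidate for the marginal density of a Brownian motion on $\M$. Extending the stochastic differential equation of \cite{ORS} to this setting requires information on the critical set of $\p_t(\cdot,y)$, which our estimates do not provide.

\begin{thebibliography}{99}
\bibitem{AIS} G.~Akagi, K.~Ishige and R.~Sato, The Cauchy problem for the Finsler heat equation, Adv. Calc. Var. 13 (2020); arXiv:1710.00456.
\bibitem{Aro} D.~G.~Aronson, Non-negative solutions of linear parabolic equations, Ann. Scuola Norm. Sup. Pisa 22 (1968), 607--694.
\bibitem{BCS} D.~Bao, S.-S.~Chern and Z.~Shen, An introduction to Riemann--Finsler geometry, Springer, 2000.
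\bibitem{BBN} D.~Barilari, U.~Boscain and R.~W.~Neel, Small time heat kernel asymptotics at the sub-Riemannian cut locus, J. Differential Geom. 92 (2012), 373--416.
\bibitem{CF} X.~Cheng and Y.~Feng, Harnack inequality and the relevant theorems on Finsler metric measure manifolds, arXiv:2312.06404.
\bibitem{Jen} R.~Jensen, The maximum principle for viscosity solutions of fully nonlinear second order partial differential equations, Arch. Rational Mech. Anal. 101 (1988), 1--27.
\bibitem{KM} T.~Kilpel\"ainen and J.~Mal\'y, The Wiener test and potential estimates for quasilinear elliptic equations, Acta Math. 172 (1994), 137--161.
\bibitem{Lie} G.~M.~Lieberman, Second order parabolic differential equations, World Scientific, 1996.
\bibitem{Lud} M.~Ludewig, Strong short time asymptotics and convolution approximation of the heat kernel, arXiv:1607.05152.
\bibitem{Mol} S.~A.~Molchanov, Diffusion processes and Riemannian geometry, Russian Math. Surveys 30 (1975), 1--63.
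\bibitem{Nee} R.~Neel, The small time asymptotics of the heat kernel at the cut locus, arXiv:math/0605700.
\bibitem{Oht} S.~Ohta, Comparison Finsler geometry, Springer, 2021.
\bibitem{ORS} S.~Ohta, M.~Rehmeier and K.~Suzuki, Brownian motion in Minkowski normed spaces, arXiv:2607.00800.
\bibitem{OS09} S.~Ohta and K.-T.~Sturm, Heat flow on Finsler manifolds, Comm. Pure Appl. Math. 62 (2009), 1386--1433.
\bibitem{OS14} S.~Ohta and K.-T.~Sturm, Bochner--Weitzenb\"ock formula and Li--Yau estimates on Finsler manifolds, Adv. Math. 252 (2014), 429--448.
\bibitem{OSu} S.~Ohta and K.~Suzuki, Integral Varadhan formula for non-linear heat flow, arXiv:2403.04102.
\bibitem{SC} L.~Saloff-Coste, Uniformly elliptic operators on Riemannian manifolds, J. Differential Geom. 36 (1992), 417--450.
\bibitem{Stu} K.-T.~Sturm, Analysis on local Dirichlet spaces. II, Osaka J. Math. 32 (1995), 275--312.
\bibitem{Tru} N.~S.~Trudinger, Pointwise estimates and quasilinear parabolic equations, Comm. Pure Appl. Math. 21 (1968), 205--226.
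\bibitem{Var} S.~R.~S.~Varadhan, On the behavior of the fundamental solution of the heat equation with variable coefficients, Comm. Pure Appl. Math. 20 (1967), 431--455.
\bibitem{Xia} Q.~Xia, Linearized heat semigroups on Finsler measure spaces and some applications, arXiv:2307.00272.
\end{thebibliography}
\end{document}
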